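\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\coh}{\mathfrak{C}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}

\begin{document}
\title{How much memory does a laser need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A laser must emit many bosons with nearly the same phase. The known quantum limit on how many, the fourth power of the stored boson number, assumes a beam with nearly ideal statistics and fails without that assumption. Here I derive a limit which holds for any lineshape, taking the steady-state entropy $S$ of the source as the resource. If a stationary, phase-invariant beam has small intensity fluctuations, and nearly all of $n$ consecutive bosons occupy one mode, then $\ln n\le[10.51+o(1)]S$. For a source with $D$ levels, $n$ is therefore at most a fixed power of $D$. I then construct a source with $\ln n\ge[6-o(1)]S$, whereas the known Heisenberg-limited lasers reach only $4S$. Lastly, I show that a Lorentzian line limits the coherence to $18D^4$, whatever the intensity statistics.
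\end{abstract}
\maketitle

\section{Introduction}

Thirty years ago the prospect of an atom laser led Wiseman to define a laser by its output alone \cite{Wis97}. Besides being directional and monochromatic, the beam must have small intensity fluctuations [his condition {\bf (3)}] and must contain many bosons per coherence time [his condition {\bf (4)}]. In his idealized models that number is of order $\mu^2$, where $\mu$ is the mean number of bosons stored. This raises the question of what ultimately limits it.

Baker {\em et al.} \cite{Bak21} gave a first answer. They defined the coherence $\coh$ as the mean occupation of the most populated mode of the beam, proved the Heisenberg limit $\coh=O(\mu^4)$, and found a $D$-level model with $\coh\propto D^4$. Their proof needs far more than Wiseman's conditions, however. The two-time and four-time coherence functions must both be very close to those of a coherent state with a diffusing phase. This requirement was later relaxed to admit sub-Poissonian beams, and the models were treated analytically \cite{Ost23,Ost25}.

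Some requirement of this kind is essential. Ostrowski {\em et al.} \cite{Ost26} have recently shown that a cascade of linear amplifiers makes $\coh$ exponentially large in $\mu$. They conjecture that the general limit is set by the dimensionality of the device instead. I know of no proof of such a limit. The difficulty is that an arbitrary beam need not have a single coherence time. Its phase can be protected by a whole hierarchy of slower and slower variables, whereas the argument of Ref.~\cite{Bak21} examines one time scale.

In this paper I prove a limit of the conjectured kind for beams which are lasers in Wiseman's sense, that is, beams with a well-defined intensity and phase. The resource is the entropy of the source, which is at most the logarithm of its dimension. The central step is a sum rule: on average, each octave of time over which the phase survives costs a fixed amount of entropy. I also show that, in terms of entropy, the exponent four of the Heisenberg limit can be exceeded.

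Several tools are borrowed. Comparing heterodyne measurements on neighbouring intervals is the method of Ref.~\cite{Bak21}. It is well known that the information shared by the past and future of a process bounds the memory of its generator \cite{CruFel03,Gu12,Cha26}. I use the entropic measure of asymmetry \cite{Vac08} and the entropic form of the sharp Young inequality \cite{Bec75,CarCor09}. Related links between broken symmetry and entropy are known in many-body physics \cite{MetGro11,Les25}.

The paper is arranged as follows. Section~II fixes the definitions and states the limit, and Sec.~III proves it. Section~IV presents the source with exponent six. Section~V asks when the exponent four returns, and whether the assumptions can be weakened. Section~VI is a summary.

\section{Elementary Definitions}

\subsection{The source}

The beam is described by a field $b(t)$ with $[b(t),b^\dagger(t')]=\delta(t-t')$, written in a frame rotating at any chosen frequency. I assume the following.
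\begin{description}
\item[(i)] The beam is stationary, with finite flux $\N=\langle b^\dagger b\rangle$ and continuous $g^{(1)}(t)=\langle b^\dagger(t)b(0)\rangle/\N$.
\item[(ii)] The state of the beam is unchanged by a global phase shift $b\to e^{i\theta}b$.
\item[(iii)] The beam emitted after any time is generated from the source, using inputs which are uncorrelated with the source and with the earlier beam.
\end{description}
Assumption {\bf (ii)} says that no phase is supplied from outside. For atoms it is guaranteed by number conservation \cite{Wis97}. Assumption {\bf (iii)} holds for any Lindblad model. In general it means that everything with a memory, such as a gain medium or a feedback loop, counts as part of the source.

Let $\rho$ be the steady state of the source, and $D$ the dimension of its Hilbert space. The resource is
\begin{equation}
S=-{\rm Tr}[\rho\ln\rho]\le\ln D .
\end{equation}
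I take $S$ to be finite, but $D$ may be infinite.

\subsection{The beam}

Intensity fluctuations enter through a single constant $G\ge1$, such that
\begin{equation}
g^{(2)}(t)\le G\quad\forall t .
\end{equation}
Wiseman's condition {\bf (3)} gives $G\approx1$, and thermal light has $G=2$.

For an interval $A$ of length $\tau$, define the flat mode $a_A=\tau^{-1/2}\int_A b(t)\,dt$. The interval contains $\N\tau$ bosons on average. The {\em coherent fraction}
\begin{equation}
\eta(\tau)=\frac{\langle a_A^\dagger a_A\rangle}{\N\tau}
=\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau g^{(1)}(t-t')\,dt\,dt'
\end{equation}
is the proportion of them in this one mode. The beam resembles a classical wave of fixed intensity and phase, for a time $\tau$, when $G\approx1$ and $\eta(\tau)\approx1$. Condition {\bf (4)} then asks that $\N\tau$ be large. For a Lorentzian line, the value of $\N\tau$ at which $\eta$ falls to any fixed level is proportional to $\coh$.

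\subsection{The limit}

The main result is this.
\begin{description}
\item[(A)] Under {\bf (i)}--{\bf (iii)}, for every $\tau$ such that $\Lambda\equiv\ln(\N\tau)>1$,
\begin{equation}\label{main}
\frac{\eta(\tau)^2}{G}\,\Lambda\le\gamma S+23\sqrt{\Lambda\ln\Lambda}+14,
\end{equation}
where
\begin{equation}
\gamma=\frac{2\ln(125/8)}{\ln(27/16)}=10.507\ldots
\end{equation}
\end{description}
In particular, if $G$ and a lower bound $\eta>0$ on the coherent fraction are held fixed, then as $D\to\infty$
\begin{equation}\label{poly}
\N\tau\le D^{\,\gamma G/\eta^2+o(1)} .
\end{equation}
Nothing is assumed about the lineshape, about squeezing, or about the dynamics inside the source.

\section{The Price of a Well-Defined Phase}

\subsection{Memory in the record}

Imagine heterodyning the whole beam \cite{WisMil10}, and let $Z_A$ be the complex record on an interval $A$. Let $z_A$ be its time average, normalized so that $\sqrt{\N|A|}\,z_A$ is the outcome for the mode $a_A$. Its moments are the antinormally ordered ones. Classical averages will be written $\E$. By {\bf (i)} and {\bf (ii)}, the record is stationary and its distribution is invariant under $Z\to e^{i\theta}Z$.

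Write $I(A:B)$ for the mutual information of $Z_A$ and $Z_B$, and define
\begin{equation}
J(a,b)=I([-a,0]:[0,b]),\quad M(a)=\lim_{b\to\infty}J(a,b).
\end{equation}
Measuring the past prepares an ensemble of source states whose average is $\rho$. By {\bf (iii)}, the future record is the result of a measurement on that ensemble. Holevo's bound \cite{Hol73} therefore gives $J\le S$. Thus $M$ is nondecreasing and
\begin{equation}\label{holevo}
0\le M(a)\le S .
\end{equation}

For consecutive intervals of lengths $a,b,c$, let $K(a,b,c)$ be the mutual information of the outer two, conditioned on the middle one. The chain rule can be applied from either end:
\begin{equation}
K=J(a+b,c)-J(b,c)=J(a,b+c)-J(a,b).
\end{equation}
Letting $c\to\infty$ shows that $J(a,b)=M(a)+M(b)-M(a+b)$. Hence
\begin{align}
K(a,b,c)={}&M(a+b)+M(b+c)\nonumber\\
&-M(b)-M(a+b+c).\label{K}
\end{align}

\subsection{Relative phase}

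Split each record into a phase $\phi_A=\arg z_A$ and a {\em shape} $W_A=e^{-i\phi_A}Z_A$. This is possible because $z_A\neq0$ with probability one. A global phase shift moves $\phi_A$ but leaves all shapes and all phase differences alone. Therefore $\phi_A$ is uniform and independent of these.

For disjoint $A$ and $B$, the chain rule gives $I(A:B)=I(W_A:Z_B)+I(\phi_A:Z_B|W_A)$. Using the independence just noted in each term,
\begin{align}
I(A:B)&=I(W_A:W_B)+F(A,B),\label{split}\\
F(A,B)&\equiv\ln2\pi-h(\phi_B-\phi_A|W_A,W_B)\ge0,\nonumber
\end{align}
where $h$ is the differential entropy on the circle. The asymmetry $F$ measures how well the relative phase is defined. Equation (\ref{split}) has two consequences which I will need.

First, suppose $A\subset A'$ and $C\subset C'$, with $A'$ and $C'$ disjoint. The shape of a subinterval is a function of the shape of the interval, so $I(W_A:W_C)\le I(W_{A'}:W_{C'})$. Thus
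\begin{equation}\label{longer}
F(A',C')-F(A,C)\le I(A':C')-I(A:C).
\end{equation}

Second, take three disjoint intervals and put
\begin{equation}
X=\phi_B-\phi_A,\quad Y=\phi_C-\phi_B,
\end{equation}
and $W=(W_A,W_B,W_C)$. Equation (\ref{split}) also applies with $B\cup C$ in place of $B$, if its phase is taken to be $\phi_B$ and its shape $(W_B,W_C,Y)$. Subtracting the two versions gives
\begin{align}
I(A:C|B)={}&I(W_A:W_C,Y|W_B)\nonumber\\
&+h(X|W_A,W_B)-h(X|W,Y).
\end{align}
The first term is at least $I(W_A:Y|W_B,W_C)$, which equals $h(Y|W_B,W_C)-h(Y|W)$. Therefore
\begin{align}
h(X,Y|W)\ge{}&h(X|W_A,W_B)+h(Y|W_B,W_C)\nonumber\\
&-I(A:C|B).\label{joint}
\end{align}
All of these entropies are finite, because every mutual information above is at most $S$.

\subsection{Adding two phase differences}

The sum of two nearly independent phase differences has more entropy than either, unless it wraps round the circle. To quantify this, take $X$ and $Y$ in $(-\pi,\pi]$. Let $p_W$ be the probability, given $W$, that their real sum lies outside $(-\pi,\pi]$. Define
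\begin{equation}\label{k}
k=\E\max\{0,\,k_0-h_2(p_W)\},\quad k_0=\tfrac12\ln\tfrac{27}{16},
\end{equation}
where $h_2$ is the binary entropy. It is shown in the Appendix that
\begin{align}
2h(X,Y|W)\le{}&\tfrac32h(X|W)+\tfrac32h(Y|W)\nonumber\\
&+h(X+Y|W)-k,\label{young}
\end{align}
with $X+Y$ taken modulo $2\pi$.

Now choose a time scale $u$, and the intervals
\begin{equation}
A=[0,2u],\quad B=[3u,5u],\quad C=[6u,8u].
\end{equation}
By stationarity $F(A,B)=F(B,C)\equiv f(u)$. Insert Eq.~(\ref{joint}) on the left of Eq.~(\ref{young}). On the right, condition each entropy on the two relevant shapes only, which can only increase it. The result is
\begin{equation}\label{step}
k(u)\le f(u)-F(A,C)+2I(A:C|B).
\end{equation}

\subsection{A sum rule}

The gap between $A$ and $C$ is $4u$. Lengthening them to
\begin{equation}
A'=[-6u,2u],\quad C'=[6u,14u]
\end{equation}
reproduces the geometry of $A$ and $B$, magnified four times. Hence $F(A',C')=f(4u)$.

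Including the records from the gaps cannot reduce a mutual information whose conditioning is fixed. It follows that
\begin{equation}
I(A:C|B)\le K(3u,2u,3u),
\end{equation}
and that
\begin{align}
&I(A':C')-I(A:C)\nonumber\\
&\quad=I(A'\!\setminus\!A:C\,|A)+I(A':C'\!\setminus\!C\,|C)\nonumber\\
&\quad\le K(6u,2u,6u)+K(12u,2u,6u).
\end{align}
Combining these with Eqs.~(\ref{K}), (\ref{longer}) and (\ref{step}) gives
\begin{equation}\label{rec}
k(u)\le f(u)-f(4u)+c(u),
\end{equation}
where $c\ge0$ is a sum of $K$'s:
\begin{equation}
c(u)=4M(5u)+M(8u)-4M(2u)-M(20u).
\end{equation}

Sum Eq.~(\ref{rec}) over $u=4^ju_0$ for all integers $j$. Since $0\le f(u)\le I(A:B)\le M(2u)$, the terms in $f$ telescope to at most $M(0^+)$. Next integrate $\ln u_0$ over an interval of length $\ln4$. (Only a continuous lower bound on $k$ will be used, so measurability is not an issue.) For bounded monotone $M$, Frullani's formula reads
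\begin{equation}
\int_0^\infty[M(\alpha u)-M(u)]\frac{du}u=[M(\infty)-M(0^+)]\ln\alpha .
\end{equation}
The logarithms arising from $c$ add up to
\begin{equation}
4\ln5+\ln8-4\ln2-\ln20=\ln\tfrac{125}8 .
\end{equation}
The total is thus $M(0^+)\ln4+[M(\infty)-M(0^+)]\ln\frac{125}8$. Because $4<125/8$, Eq.~(\ref{holevo}) yields
\begin{equation}\label{sumrule}
\int_0^\infty k(u)\,\frac{du}u\le S\ln\frac{125}8 .
\end{equation}

This sum rule holds for every beam obeying {\bf (i)}--{\bf (iii)}. At any scale on which neighbouring intervals agree in phase, $k\approx k_0$. A source of entropy $S$ can therefore sustain such agreement over only about $\gamma S$ $e$-foldings of time, where $\gamma=k_0^{-1}\ln(125/8)$.

\subsection{From coherence functions to the sum rule}

It remains to show that $k$ is appreciable on most scales between $1/\N$ and $\tau$. Write $\ell=2u$ and $\eta=\eta(\tau)$, and let $1/\N\le\ell\le\tau$. For a threshold $x>0$, call the middle interval {\em bright} if $|z_B|\ge x$. This event is determined by $W$.

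\subsubsection{The interval is often bright}

Divide an interval of length $\tau$ into pieces of length $\ell$ and a shorter remainder. The triangle inequality for the norm $\langle O^\dagger O\rangle^{1/2}$ gives $\sqrt\eta\le\sqrt{\eta(\ell)}+\ell/\tau$. Hence
\begin{equation}
\E|z_B|^2\ge\eta(\ell)\ge\eta-2\ell/\tau .
\end{equation}
The number in one mode cannot exceed the number in the interval, so $\langle a_B^{\dagger2}a_B^2\rangle\le G(\N\ell)^2$. Also $a^2a^{\dagger2}=a^{\dagger2}a^2+4a^\dagger a+2$. Thus
\begin{equation}
\E|z_B|^4\le G+6/(\N\ell).
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
\E|z_B|^2\le x^2+\left[\Pr({\rm bright})\,\E|z_B|^4\right]^{1/2}.
\end{equation}
Now $\max\{0,\eta-y\}^2\ge\eta^2-2y$ for $y\ge0$, and $G\ge1$. Therefore
\begin{equation}\label{bright}
\Pr({\rm bright})\ge\frac{\eta^2}G-2x^2-\frac{4\ell}\tau-\frac6{\N\ell}.
\end{equation}

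\subsubsection{Bright intervals seldom wrap}

Let $\nu$ be the power spectrum, normalized to unit weight. The mean square difference of neighbouring amplitudes is
\begin{align}
d(u)&\equiv\E|z_A-z_B|^2=\E|z_B-z_C|^2\nonumber\\
&=\frac2{\N\ell}+\int\nu(d\omega)\,
\frac{4\sin^2(\omega u)\sin^2(3\omega u/2)}{(\omega u)^2}.
\end{align}
Integrated over $du/u$, each frequency contributes at most $\int_0^\infty\min\{9s,4/s^3\}\,ds=6$. Whatever the lineshape, then,
\begin{equation}\label{dint}
\int_{1/\N}^{\tau}d\;\frac{d\ell}\ell\le8 .
\end{equation}

If $X+Y$ wraps, then $|X|\ge\pi/2$ or $|Y|\ge\pi/2$. In that case $|z_A-z_B|$ or $|z_C-z_B|$ is at least $|z_B|$. By Markov's inequality,
\begin{equation}\label{wrap}
\Pr(\mbox{wrap and bright})\le2d/x^2 .
\end{equation}

\subsubsection{Completing the proof}

For $0<\theta<1$, Gibbs' inequality with the distribution $(\theta,1)/(1+\theta)$ gives $h_2(p)\le\theta+p\ln(1/\theta)$. Keeping only bright records in Eq.~(\ref{k}), and using Eq.~(\ref{wrap}),
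\begin{equation}
k\ge k_0\Pr({\rm bright})-\theta-\frac{2d}{x^2}\ln\frac1\theta .
\end{equation}
Take $\theta=1/\Lambda$ and integrate over $d\ell/\ell$ from $1/\N$ to $\tau$. Since $k\ge0$ elsewhere, Eqs.~(\ref{sumrule}), (\ref{bright}) and (\ref{dint}) give
\begin{equation}
\frac{\eta^2}G\Lambda\le\gamma S+10+\frac1{k_0}+2x^2\Lambda+\frac{16\ln\Lambda}{k_0x^2}.
\end{equation}
Here $1/k_0<4$. With the best choice of $x$, the last two terms sum to $2\sqrt{32\Lambda\ln\Lambda/k_0}<23\sqrt{\Lambda\ln\Lambda}$. This proves {\bf (A)}.

\section{Going Beyond the Fourth Power}

The sum rule suggests spreading the memory evenly over the time scales. The ground state of a nearly critical harmonic chain does just that, and I will use it to show the following.
\begin{description}
\item[(B)] There is a family of phase-covariant Lindblad sources, with $g^{(2)}\equiv1$, for which $S\to\infty$, $\eta(\tau)\to1$ and $\ln(\N\tau)\ge[6-o(1)]S$.
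\end{description}
Like the model without stimulated emission in Ref.~\cite{Wis97}, this one is meant only to show what is possible in principle.

\subsection{The laser model}

Consider an infinite chain of oscillators with Hamiltonian
\begin{equation}
H=\tfrac12\sum_j\left[p_j^2+(y_{j+1}-y_j)^2+\xi^{-2}y_j^2\right].
\end{equation}
Its mode frequencies are $\Omega(\omega)=[\xi^{-2}+4\sin^2(\omega/2)]^{1/2}$. In the ground state, the half chain $j\ge1$ has a density operator which is a product of thermal oscillator states \cite{PesChu99}. Its entropy as $\xi\to\infty$ is \cite{CalCar04}
\begin{equation}\label{chain}
S_{\rm half}=[\tfrac16+o(1)]\ln\xi .
\end{equation}
By translation invariance, removing the first oscillator and relabelling the rest leaves this state unchanged. The chain is used only to specify a state, so $H$ does not appear in the dynamics below.

Put $\lambda=\ln\xi$, and split each scaled position into its integer and fractional parts, $\lambda y_j=n_j+r_j$. This factorizes each oscillator into an integer register and a remainder. The operator which raises $n_j$ by one is $\exp(-ip_j/\lambda)$.

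The source consists of a half chain and two integer registers, $n$ and $q$. Define a channel ${\cal E}$ by three operations:
\begin{enumerate}
\item discard the register $q$;
\item detach the first oscillator, keep its integer part $n'$, discard its fractional part, and relabel the chain;
\item apply $\ket{n}\ket{n'}\to\ket{n'}\ket{n-n'}$, and call the outputs the new $n$ and $q$.
\end{enumerate}
With $U=\sum_q\ket{q-1}\bra{q}$, the master equation is
\begin{equation}\label{me}
\N^{-1}\dot\rho=(U\rho U^\dagger-\rho)+({\cal E}\rho-\rho).
\end{equation}
The first term produces the beam, with output operator $\sqrt\N\,U$. The second acts as the pump.

The third operation leaves the new $n+q$ equal to the old $n$. Hence Eq.~(\ref{me}) is covariant under the phase shifts generated by $n+q$. The chain is unaffected by these shifts, so it is not a hidden phase reference. The stored number $n+q$ takes both signs, as it would if measured from the operating point of a partly inverted medium. No attempt is being made to keep $\mu$ small.

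\subsection{The steady state}

Let $\sigma$ be the ground-state reduced state of $n_0$ and the sites $j\ge1$, dephased in $n_0$. Suppose that $n$ and the half chain are in the state $\sigma$, and call the result of applying ${\cal E}$ to it $\rho_+$. In $\rho_+$ the registers hold $n=n_1$ and $q=n_0-n_1$. Tracing out $q$ dephases $n_1$, and so returns $\sigma$ by translation invariance. It follows that
\begin{equation}
\rho=\sum_{m=0}^\infty2^{-m-1}U^m\rho_+U^{\dagger m}
\end{equation}
obeys ${\cal E}\rho=\rho_+$ and $U\rho U^\dagger=2\rho-\rho_+$. It is therefore a steady state. It commutes with $n+q$, so the beam satisfies {\bf (i)}--{\bf (iii)}.

The entropy of $\rho$ is at most $S_{\rm half}$ plus the Shannon entropies of $n$ and $q$. Since
\begin{equation}
\langle y_j^2\rangle=\int_{-\pi}^\pi\frac{d\omega}{4\pi\Omega}=O(\ln\xi),
\end{equation}
both registers have variance $O(\ln^3\xi)$. An integer variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$. Thus
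\begin{equation}\label{Smodel}
S\le[\tfrac16+o(1)]\ln\xi .
\end{equation}

\subsection{The laser statistics}

Because $U$ is unitary, the flux is $\N$ and $g^{(2)}\equiv1$.

To find $g^{(1)}(t)$, label the successive $q$ registers by $j$. Before any emission they hold $q_j=n_{j-1}-n_j$. Suppose that ${\cal E}$ acts $m$ times between $0$ and $t$. The quantum regression theorem then calls for $\langle U_m^\dagger U_0\rangle$. The emissions do not affect this average, since they commute with every $U_j$.

For $m\ge1$, lowering $q_0$ and raising $q_m$ is the same as raising $n_0,\ldots,n_{m-1}$ by one and leaving all other $n_j$ fixed. The average can thus be evaluated in the Gaussian ground state:
\begin{equation}
\langle U_m^\dagger U_0\rangle
=\Big\langle\exp\Big(-\frac i\lambda\sum_{j=0}^{m-1}p_j\Big)\Big\rangle=e^{-v_m/2},
\end{equation}
where
\begin{equation}
v_m=\frac1{\lambda^2}\int_{-\pi}^\pi\frac{d\omega}{2\pi}\,\frac\Omega2\,
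\frac{\sin^2(m\omega/2)}{\sin^2(\omega/2)} .
\end{equation}
Use $\Omega\le\xi^{-1}+2|\sin(\omega/2)|$, together with the identity $\sin^2(ms)/\sin s=\sum_{j=1}^m\sin[(2j-1)s]$. This gives
\begin{equation}
\lambda^2v_m\le\frac m{2\xi}+\frac2\pi\sum_{j=1}^m\frac1{2j-1}\le\frac m{2\xi}+\ln(1+m).
\end{equation}

The last expression is concave in $m$, and $m$ is Poissonian with mean $\N t$. For $\N|t|\le\xi$, therefore,
\begin{equation}
g^{(1)}(t)\ge1-\frac{\frac12+\ln(1+\xi)}{2\ln^2\xi}.
\end{equation}
Taking $\tau=\xi/\N$, we have $\eta(\tau)\to1$ and $\ln(\N\tau)=\ln\xi$. With Eq.~(\ref{Smodel}), this gives the inequality in {\bf (B)}. That $S\to\infty$ follows from {\bf (A)}.

\subsection{Comparison with the Heisenberg-limited laser}

The model of Ref.~\cite{Bak21} has populations proportional to $\sin^4[\pi(n+1)/(D+1)]$, so that $S=\ln D-O(1)$. Its line is very nearly Lorentzian, with $\coh\propto D^4$. It therefore has $\ln(\N\tau)\approx4S$. For the same entropy, the present source keeps its phase over a number of bosons which is the three-halves power of that number, to leading order in the exponent.

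The reason lies in the phase fluctuations. Here their variance grows only logarithmically with time up to $\tau$, as in a one-dimensional quantum liquid, rather than linearly.

\section{Which Assumptions Matter?}

\subsection{Is the fourth power special?}

The fourth power returns if the phase is required to decay no faster than it would by diffusion. No assumption about $g^{(2)}$, or about four-time correlations, is then needed.
\begin{description}
\item[(C)] Under {\bf (i)}--{\bf (iii)}, suppose that $2\le D<\infty$ and $1-{\rm Re}\,g^{(1)}(t)\le\Gamma|t|/2$ for all $t$. Then $4\N/\Gamma\le18D^4$.
\end{description}
For a Lorentzian line of width $\Gamma$ the hypothesis holds, and $4\N/\Gamma$ is exactly $\coh$.

Take adjacent intervals $A$ and $B$ of length $\ell=\sqrt{2/(\N\Gamma)}$. The hypothesis gives
\begin{align}
\E|z_A-z_B|^2&\le\Gamma\ell+\frac2{\N\ell}=\sqrt{8\Gamma/\N},\label{up}\\
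\E|z_A|^2&\ge1-\frac{\Gamma\ell}6+\frac1{\N\ell}\ge1 .
\end{align}

By {\bf (iii)}, $z_B$ is the outcome of a measurement on the source, with effects $\Pi(dz)$ say. Whatever the value of $z_A$, the probability of $dz$ is at most ${\rm Tr}\,\Pi(dz)$. This is a measure of total weight $D$, and by {\bf (ii)} it may be replaced by its average over phase shifts. Given $z_A$, the relative phase $X$ therefore has a density no greater than $D/2\pi$.

Now $|z_A-z_B|^2\ge|z_A|^2\psi(X)$, where $\psi=\sin^2X$ for $|X|\le\pi/2$ and $\psi=1$ otherwise. The mean of $\psi$ is least when $X$ is uniform on $[-\pi/D,\pi/D]$. On that interval $\psi\ge4X^2/\pi^2$, so
\begin{equation}
\E|z_A-z_B|^2\ge\frac4{3D^2}.
\end{equation}
Comparison with Eq.~(\ref{up}) proves {\bf (C)}.

\subsection{Is the coherent fraction necessary?}

One might hope to remove $\eta$ from {\bf (A)} and bound $\coh$ by the entropy alone. That is impossible. Let a source be, with probability $p$, the device of Sec.~IV with $\ln\xi=1/p$, and otherwise the same device with a fixed $\xi$. As $p\to0$ its entropy stays bounded and $G=1$. Yet one mode contains at least about $pe^{1/p}$ bosons. Such a beam owes its coherence to rare occasions, and so does not have a well-defined phase.

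This example does not rule out a polynomial bound on $\coh$ in terms of $D$ alone, and I have not proved one. In particular, Eq.~(\ref{main}) says little about the cascade of Ref.~\cite{Ost26}, whose narrow spectral peak carries a very small fraction of the flux.

\section{Summary}

I have shown that a well-defined phase must be paid for with memory, whatever the shape of the laser line. Consider all sources obeying {\bf (i)}--{\bf (iii)} whose output approaches a classical wave, in the sense that $G\to1$ and $\eta(\tau)\to1$ while $\N\tau\to\infty$. Let $\gamma_*$ be the largest limiting value of $\ln(\N\tau)/S$. Results {\bf (A)} and {\bf (B)} give
\begin{equation}
6\le\gamma_*\le10.51 .
\end{equation}
The upper bound is a quantum limit which does not require ideal Glauber coherence. It implies that a $D$-level laser can keep its phase for only polynomially many bosons. The lower bound exceeds the value four reached by the known Heisenberg-limited lasers. For a Lorentzian line, result {\bf (C)} recovers the fourth power of $D$ from first-order coherence alone.

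The exact value of $\gamma_*$ remains open, and the correction term in Eq.~(\ref{main}) makes that bound useful only asymptotically. The source of Sec.~IV has infinite dimension. It is thus also open whether the exponent four can be exceeded when the resource is $D$ rather than $e^S$.

\appendix
\section{Young's inequality and entropy}

The sharp Young inequality \cite{Bec75} states, as a special case, that for functions on the real line
\begin{equation}\label{beckner}
\|f_1*f_2\|_2\le(16/27)^{1/4}\,\|f_1\|_{4/3}\,\|f_2\|_{4/3}.
\end{equation}
On the circle, the ordinary Young inequality gives the same statement with constant one.

Let real variables $X$ and $Y$ have joint density $P$ and finite entropies. Let $P_1$, $P_2$ and $P_3$ be the densities of $X$, $Y$ and $X+Y$. Following Ref.~\cite{CarCor09}, apply Jensen's inequality, then the Cauchy--Schwarz inequality, then Eq.~(\ref{beckner}):
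\begin{align}
&h(X,Y)-\tfrac34h(X)-\tfrac34h(Y)-\tfrac12h(X+Y)\nonumber\\
&\quad=\E\ln\frac{P_1(X)^{3/4}P_2(Y)^{3/4}P_3(X+Y)^{1/2}}{P(X,Y)}\nonumber\\
&\quad\le\ln\int\big(P_1^{3/4}*P_2^{3/4}\big)\,P_3^{1/2}\nonumber\\
&\quad\le\ln\big\|P_1^{3/4}*P_2^{3/4}\big\|_2\le-\tfrac12k_0 .\label{line}
\end{align}
For angles, with the sum taken modulo $2\pi$, the same steps give the bound zero.

Alternatively, the angles can be regarded as real numbers in $(-\pi,\pi]$. Their real sum is fixed by its value modulo $2\pi$ and by one bit, which records whether it wrapped. If it wraps with probability $p$, the entropy of the real sum exceeds that of the circular sum by at most $h_2(p)$. Equation (\ref{line}) then bounds the circular expression by $-\frac12[k_0-h_2(p)]$.

Take the better of these two bounds for each value of $W$, double it, and average over $W$. The result is Eq.~(\ref{young}).

\end{document}
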